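\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, latexsym, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{plain}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\LR}{{\sf LR}}
\newcommand{\Horn}{{\sf Horn}}
\newcommand{\cov}{{\sf cov}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\pagestyle{plain}
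\title{The size of the Hilbert basis of the Littlewood-Richardson semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{Littlewood-Richardson semigroup} is the set of triples of partitions $(\lambda,\mu,\nu)$, of length at most $r$, with $c_{\lambda,\mu}^{\nu}>0$. A.~Zelevinsky asked for its generators. We show that the largest part occurring in a Hilbert basis element is $2^{\Theta(r)}$, that the associated cone has $2^{\Theta(r)}$ extremal rays, and that the Hilbert basis has $\exp(r^{1+o(1)})$ elements. The last result rests on a factorization, over the integers, of the faces of the cone. In an appendix, we prove that deciding whether a triple is reducible is {\sf NP}-complete, even for unary input. This confirms a conjecture of Gao, Kiers, Orelowitz and Yong.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
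Let $\lambda,\mu,\nu$ be partitions with at most $r$ nonzero parts. The \emph{Littlewood-Richardson coefficient} $c_{\lambda,\mu}^{\nu}$ is the coefficient of the Schur function $s_\nu$ in $s_\lambda s_\mu$. It counts the semistandard tableaux of shape $\nu/\lambda$ and content $\mu$ whose reverse reading word is ballot; see \cite{ECII}. The triples with positive coefficient form a semigroup under addition,
\[\LR_r^{\Z}=\{(\lambda,\mu,\nu): c_{\lambda,\mu}^{\nu}>0\}.\]
By the theorems of A.~Klyachko \cite{Klyachko} and A.~Knutson--T.~Tao \cite{KT}, this is the set of lattice points of a pointed rational polyhedral cone $\LR_r$. The same cone describes the spectra of positive semidefinite Hermitian matrices $A$, $B$ and $A+B$; see the survey \cite{Fulton}.

A nonzero element of $\LR_r^\Z$ is \emph{reducible} if it is a sum of two nonzero elements, and \emph{irreducible} otherwise. The irreducible elements form the \emph{Hilbert basis}, which is the unique minimal generating set. It contains the first lattice point of each extremal ray.

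The facets of $\LR_r$ are known \cite{Belkale01,KTW}. Much less is known about the generators, a problem raised by A.~Zelevinsky \cite{Zelevinsky}. P.~Belkale \cite{Belkale19} gave a recursion that produces the extremal rays, and asked for bounds on their coordinates \cite[Section~1.6]{Belkale19}. S.~Gao, J.~Kiers, G.~Orelowitz and A.~Yong \cite{GKOY} treated the analogous semigroup of Kostka coefficients. There, the number of extremal rays is cubic in $r$, and a Hilbert basis element has no part larger than $r$. In an appendix to \cite{GKOY}, Kiers and Orelowitz showed that the second statement fails for $\LR_r^\Z$, by finding Hilbert basis elements with $\nu_1$ quadratic in $r$.

Let {\tt LRHilbert} be the problem of deciding whether a given $(\lambda,\mu,\nu)\in\LR_r^\Z$ is reducible, where $r$ is not fixed. It is conjectured in \cite[Section~5.2]{GKOY} that this problem is {\sf NP}-complete. We prove this in Appendix~\ref{sec:NP}, in a form that does not depend on the encoding.

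\begin{theorem}
\label{thm:complexity}
{\tt LRHilbert} is {\sf NP}-complete. This holds whether the partitions are given by their rows in binary, by their columns in binary, or in unary.
\end{theorem}

The hardness result of \cite{GKOY} for the Kostka semigroup needs binary input, since in unary that problem can be solved one row at a time by dynamic programming. Theorem~\ref{thm:complexity} suggests that the Hilbert basis of $\LR_r^\Z$ has no simple description. One can still ask how large its elements are, and how many there are.

\subsection{Results}
Let $\rho=1.3247\ldots$ be the real root of $x^3=x+1$.

\begin{theorem}[Width Bound]
\label{thm:width}
If $(\lambda,\mu,\nu)$ is in the Hilbert basis of $\LR_r^\Z$, then $\nu_1\leq 3r\cdot 3^{r/2}$. If it also lies on an extremal ray, then $\nu_1\leq 3^{r/2}$. Conversely, for every $r$ there is a Hilbert basis element on an extremal ray with $\nu_1\geq \rho^{\,r-8}$.
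\end{theorem}

Thus the answer to Belkale's question is $2^{\Theta(r)}$. Table~\ref{table:spiral} lists the values of $\nu_1$ given by our construction.

\begin{example}
\label{exa:eleven}
For $r=11$ the construction gives the Hilbert basis element
\begin{gather*}
\lambda=(9,9,4,4,4,3,3,2,2),\qquad \mu=(12,12,9,9,9,8,8,7,7,7),\\
\nu=(16,16,12,12,12,11,11,11,9,9,9).
\end{gather*}
\end{example}

\begin{table}[t]
\centering
\begin{tabular}{c|cccccccccc}
$r$ & $3$ & $5$ & $7$ & $9$ & $11$ & $13$ & $15$ & $17$ & $19$ & $21$\\ \hline
$\nu_1$ & $2$ & $3$ & $5$ & $9$ & $16$ & $28$ & $49$ & $86$ & $151$ & $265$
\end{tabular}
\vspace{2mm}
\caption{The Hilbert basis elements of Section~\ref{sec:spiral}.}\label{table:spiral}
\end{table}

Let $R(r)$ be the number of extremal rays of $\LR_r$, and let $H(r)$ be the size of the Hilbert basis. Our main result is:

\begin{theorem}
\label{thm:count}
For all $r\geq 1$,
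\[2^r-1\leq R(r)\leq 6^{3r}\text{\ \ \ and \ \ \ } 2^r-1\leq H(r)\leq (2r)^{12r}.\]
Hence $R(r)=2^{\Theta(r)}$ and $H(r)=\exp(r^{1+o(1)})$.
\end{theorem}

The substance of Theorem~\ref{thm:count} is in the upper bounds. Applying Cramer's rule to Horn's inequalities gives only $H(r)\leq \exp(O(r^2\log r))$, and Theorem~\ref{thm:width} improves this only to $\exp(O(r^2))$. Cones of this dimension and width can have that many generators: the semigroup of nonnegative solutions of $x_1+\cdots+x_r=2^ry$ does. For $R(r)$, iterating Belkale's recursion gives $\exp(O(r\log r))$. We do not know whether the factor $\log r$ in our bound for $\log H(r)$ is needed; see Section~\ref{sec:open}.

The bound on $H(r)$ comes from a structure theorem for faces. We have $\LR_r^\Z\cong\N^2\times\Horn_r^\Z$, where $\Horn_r$ is the face $\lambda_r=\mu_r=0$. A facet of $\Horn_r$ on which no two consecutive parts are identically equal is a \emph{Horn facet}. It is indexed by a Schubert problem in a Grassmannian ${\rm Gr}(k,r)$. If $K$ is a face of a cone $C$, write $C/K$ for the image of $C$ modulo the span of $K$.

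\begin{theorem}[Factorization]
\label{thm:factor}
Let $F$ be a Horn facet of $\Horn_r$, indexed by a Schubert problem in ${\rm Gr}(k,r)$. There are faces $K_1\subseteq\Horn_k$ and $K_2\subseteq\Horn_{r-k}$, an integer $q\geq 0$, and an isomorphism of semigroups
\[F^\Z\cong \N^q\times(\Horn_k/K_1)^\Z\times(\Horn_{r-k}/K_2)^\Z.\]
\end{theorem}

Theorem~\ref{thm:factor} is an integral form of Belkale's induction. He proved that the rational cone $F$ is the product of an orthant and a linear image of $\Horn_k\times\Horn_{r-k}$, and he described the kernel by a ramification divisor \cite[Section~1 and Proposition~9.3]{Belkale19}. Belkale and Kiers extended this to all Lie types \cite{BK}. Our proof uses their geometry, which builds on N.~Ressayre's \cite{Ressayre}. What we add is control of the lattices, and the splitting of the image into two factors of a kind that can be factored again. This is what allows a count of generators. The corresponding factorization of the numbers $c_{\lambda,\mu}^\nu$ is due to R.~King--C.~Tollu--F.~Toumazet \cite{KTT} and H.~Derksen--J.~Weyman \cite{DW}.

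Rigid extremal rays have also been studied through honeycombs. H.~Bercovici and W.~S.~Li \cite{BL} enumerate them by weight, rather than by $r$, and construct those of large weight from smaller ones.

Finally, let ${\sf CB}_r$ be the cone generated by the tuples $(\lambda,\mu,\nu,\ell)$ with a nonzero space of conformal blocks at level $\ell$; see \cite{Belkale22} and \cite[Appendix~B]{GKOY}. The latter shows that the level of an extremal ray can be quadratic in $r$.

\begin{corollary}
\label{cor:CB}
For $r\geq 3$, the cone ${\sf CB}_r$ has an extremal ray whose first lattice point has level $\ell\geq\rho^{\,r-8}$.
\end{corollary}

\subsection{Organization}
Section~\ref{sec:prelim} recalls the description of the cone by invariant divisors and by stability, and proves two lemmas about stable triples of filtrations. Section~\ref{sec:factor} proves Theorem~\ref{thm:factor}. Section~\ref{sec:width} proves the Width Bound and Corollary~\ref{cor:CB}. Theorem~\ref{thm:count} is proved in Section~\ref{sec:hilb} (the Hilbert basis) and Section~\ref{sec:rays} (the extremal rays). Section~\ref{sec:open} lists what remains open. Appendix~\ref{sec:NP} proves Theorem~\ref{thm:complexity} by a reduction from \emph{Vertex Cover}; it is independent of the other sections.

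\section{The Horn cone, invariant divisors, and stable triples}\label{sec:prelim}

\subsection{Lattice cones}
A \emph{lattice cone} is a pointed rational polyhedral cone $C\subseteq\Lambda\otimes\R$, where $\Lambda$ is a lattice. Set $C^\Z=C\cap\Lambda$. Two lattice cones are \emph{isomorphic} if these semigroups are. If a sum of elements of $C$ lies on a face, then so does each summand. Hence an element of a face is irreducible in the face if and only if it is irreducible in $C$.

If $K$ is a face of $C$, then $C/K$ is a lattice cone for the lattice $\Lambda/(\Lambda\cap\spn K)$. Its faces are the cones $F/K$, where $F\supseteq K$ is a face of $C$. The map $C^\Z\to(C/K)^\Z$ is onto: lift a lattice point to $\Lambda$, and add a large multiple of a lattice point in the relative interior of $K$.

\subsection{The Horn cone}
It is convenient to treat the three partitions symmetrically. Consider the arrays $\theta=(\theta^1,\theta^2,\theta^3)\in(\Z^r)^3$ whose $3r$ entries sum to zero. A \emph{shift} adds an integer $t_h$ to each entry of $\theta^h$, where $t_1+t_2+t_3=0$. Let $\Lambda_r$ be the lattice of such arrays modulo shifts. It has rank $3r-3$. The functionals $\theta^h_i-\theta^h_{i+1}$ are the \emph{gaps}, and $\theta$ is \emph{dominant} if all gaps are nonnegative.

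Let $\Horn_r\subseteq\Lambda_r\otimes\R$ be the set of dominant $\theta$ that are the spectra of Hermitian matrices with $A_1+A_2+A_3=0$. The map
\[(\lambda,\mu,\nu)\mapsto(\lambda,\mu,(-\nu_r,\ldots,-\nu_1))\]
identifies the face $\lambda_r=\mu_r=0$ of $\LR_r$ with $\Horn_r$. Under this identification,
\begin{equation}
\label{eqn:nu1}
\nu_1=-\theta^1_r-\theta^2_r-\theta^3_r.
\end{equation}
Moreover $\LR_r^\Z\cong\N^2\times\Horn_r^\Z$, where $\N^2$ is generated by $(1^r,\emptyset,1^r)$ and $(\emptyset,1^r,1^r)$.

Let $V=\C^r$ and $G=GL(V)$. Let $X_r$ be the variety of triples $x=(F^1_\bullet,F^2_\bullet,F^3_\bullet)$ of complete flags in $V$. The \emph{position} of a $k$-dimensional subspace $U$ relative to $x$ is the triple $I=(I_1,I_2,I_3)$ of $k$-subsets
\[I_h=\{i: U\cap F^h_i\neq U\cap F^h_{i-1}\}.\]
Set
\[\theta(I)=\sum_{h=1}^3\sum_{i\in I_h}\theta^h_i.\]
The subspaces with position $I_h$ relative to $F^h_\bullet$ form a Schubert cell in ${\rm Gr}(k,r)$. Its closure $\Omega_{I_h}(F^h_\bullet)$ consists of the subspaces whose position, listed in increasing order, is entrywise at most $I_h$. Call $I$ a \emph{Horn triple} if $0<k<r$ and the product of the three Schubert classes is the class of a point.

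For dominant $\theta$, a point $x$ is \emph{$\theta$-semistable} if $\theta(I)\leq 0$ whenever $I$ is the position of a subspace relative to $x$. Let $\LL_\theta$ be the $G$-equivariant line bundle on $X_r$ with fiber $\bigotimes_{h,i}(F^h_i/F^h_{i-1})^{-\theta^h_i}$. We use the following results; see \cite{Fulton} for an overview.

\begin{itemize}
\item[(H1)] The cone $\Horn_r$ is pointed and full-dimensional. It is defined by dominance and by the inequalities $\theta(I)\leq 0$ for Horn triples $I$ \cite{Klyachko,Belkale01,KTW}.
\item[(H2)] A point $\theta\in\Lambda_r$ lies in $\Horn_r$ if and only if $\LL_\theta$ has a nonzero $G$-invariant section \cite{Klyachko,KT}.
\item[(H3)] For dominant $\theta\in\Lambda_r$, a point $x$ is $\theta$-semistable if and only if some invariant section of some $\LL_{n\theta}$, $n\geq 1$, is nonzero at $x$ \cite{Klyachko,Totaro}.
\end{itemize}

By (H1), each facet of $\Horn_r$ is either cut out by a gap or is a Horn facet. A Horn facet has the form $F(I)=\{\theta\in\Horn_r:\theta(I)=0\}$ for a Horn triple $I$. By (H2) and (H3), a dominant rational $\theta$ lies in $\Horn_r$ if and only if some point is $\theta$-semistable.

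The map $\theta\mapsto\LL_\theta$ embeds $\Lambda_r$ in ${\rm Pic}(X_r)$. A $G$-invariant effective divisor $D$ is the zero divisor of a semi-invariant section, which becomes invariant after twisting by a power of $\det$. Hence its class $[D]$ lies in $\Lambda_r$. The components of $D$ are invariant since $G$ is connected. So (H2) says that \emph{$\Horn_r^\Z$ is generated by the classes of the invariant prime divisors of $X_r$, and each face is generated by the classes that it contains.}

\subsection{Stable triples}\label{sec:stable}
Fix a dominant $\theta\in\Lambda_r$. Suppose $\theta^h$ has $n_h$ distinct entries, with multiplicities $m^h_1,\ldots,m^h_{n_h}$ in decreasing order of the entries. Let $M\subseteq\Lambda_r\otimes\R$ be the subspace on which the gaps that vanish at $\theta$ are zero. For $\eta\in M$, write $\eta^h_{(a)}$ for the common value of $\eta^h$ on the $a$-th block.

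A \emph{type} is an array $\gamma=(\gamma^h_a)$ of nonnegative integers, with $1\leq h\leq 3$ and $1\leq a\leq n_h$, such that $\rk\gamma:=\sum_a\gamma^h_a$ does not depend on $h$. For instance, $m=(m^h_a)$ is a type. Set
\[\eta(\gamma)=\sum_{h,a}\gamma^h_a\,\eta^h_{(a)}.\]
Let $X_\gamma$ be the variety of triples of increasing filtrations of $\C^{\rk\gamma}$ whose graded pieces have dimensions $\gamma^h_a$. A morphism between two such triples is a linear map preserving all three filtrations. Subspaces and quotients inherit filtrations, and hence types.

Suppose $\theta(\gamma)=0$. A point of $X_\gamma$ is \emph{$\theta$-semistable} (resp.\ \emph{$\theta$-stable}) if $\theta(\delta)\leq 0$ (resp.\ $\theta(\delta)<0$) for the type $\delta$ of each proper nonzero subspace. This agrees with the previous definition under the projection $X_r\to X_m$. The next facts are standard \cite{FW,King,Totaro}.

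\begin{itemize}
\item[(S1)] Stability and semistability are open conditions. The semistable triples form an abelian category of finite length that is closed under extensions. Its simple objects are the stable triples, and these have only scalar endomorphisms. In particular, a semistable triple has a Jordan-H\"older filtration with stable factors.
\item[(S2)] Two semistable points of $X_m$ have the same image in
\[\MM_\theta={\rm Proj}\bigoplus_{n\geq 0}H^0(X_r,\LL_{n\theta})^G\]
if and only if they have the same Jordan-H\"older factors.
\end{itemize}

The following two lemmas are versions of facts about quivers due to Derksen--Weyman \cite{DW} and A.~Schofield \cite{Schofield}, respectively.

\begin{lemma}
\label{lemma:span}
Let $x\in X_m$ be $\theta$-semistable, with Jordan-H\"older factors of types $\gamma_1,\ldots,\gamma_n$, in order. The span of the smallest face of $\Horn_r$ containing $\theta$ contains
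\[M'=\{\eta\in M:\eta(\gamma_i)=0\text{ for all $i$}\}.\]
If $x$ is general, the span equals $M'$.
\end{lemma}
\begin{proof}
Let $\eta\in M'$ be rational and close to $\theta$. Then $\eta$ is dominant. Each factor is $\eta$-stable, since stability is given by finitely many strict inequalities. Hence $x$ is $\eta$-semistable and $\eta\in\Horn_r$. So $\Horn_r$ contains a neighborhood of $\theta$ in $M'$, which proves the first claim.

A general $x$ is semistable for each of the finitely many generators of $\Horn_r\cap M$. For such $x$, the inequalities $\eta(\gamma_1+\cdots+\gamma_i)\leq 0$ hold on the face $\Horn_r\cap M$. They are equalities at $\theta$, and therefore on the smallest face containing $\theta$.
\end{proof}

For types $\gamma$ and $\delta$, define
\[\chi(\gamma,\delta)=(\rk\gamma)(\rk\delta)-\sum_{h=1}^3\sum_{a<b}\gamma^h_a\delta^h_b.\]

\begin{lemma}
\label{lemma:euler}
Let $\gamma$ and $\delta$ be nonzero types.
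\begin{enumerate}
\item If a general point of $X_{\gamma+\delta}$ has a subspace of type $\gamma$, then $\chi(\gamma,\delta)\geq 0$.
\item If a $\theta$-stable point of $X_{\gamma+\delta}$ has a subspace of type $\gamma$, then $\chi(\delta,\gamma)<0$.
\item If $X_\gamma$ has a $\theta$-stable point, then $\sum_{h,a}(\gamma^h_a)^2\leq(\rk\gamma)^2+2\leq 3^{\rk\gamma}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The subspaces of type $\gamma^h$ for the $h$-th filtration have codimension $\sum_{a<b}\gamma^h_a\delta^h_b$ in the Grassmannian. So the variety of pairs consisting of a point and a subspace of type $\gamma$ has dimension $\dim X_{\gamma+\delta}+\chi(\gamma,\delta)$.

For (2) and (3), let $U\in X_\gamma$ and $Q\in X_\delta$. Let $\Hom_h(Q,U)$ be the space of linear maps preserving the $h$-th filtration. The kernel of
\[d:\Hom_\C(Q,U)\to\bigoplus_{h=1}^3\Hom_\C(Q,U)/\Hom_h(Q,U)\]
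is the space of morphisms. The dimension of the source minus that of the target is $\chi(\delta,\gamma)$.

(2) Let $U$ be the subspace and $Q$ the quotient. A nonzero morphism $Q\to U$ would give a nonzero nilpotent endomorphism of the stable point, so $d$ is injective. For each $h$, choose a splitting $s_h$ of the projection to $Q$ that preserves the $h$-th filtration. If $d$ were onto, some $\phi$ would satisfy $\phi\equiv s_h-s_1$ modulo $\Hom_h(Q,U)$ for all $h$. Then $s_1+\phi$ would be a splitting that preserves all three filtrations, giving a nonscalar endomorphism. So $d$ is not onto.

(3) Take $Q=U$ stable. Then $\chi(\gamma,\gamma)\leq\dim\ker d=1$, while $2\chi(\gamma,\gamma)=\sum(\gamma^h_a)^2-(\rk\gamma)^2$.
\end{proof}

\section{Proof of the Factorization Theorem (Theorem~\ref{thm:factor})}\label{sec:factor}

Fix a Horn facet $F=F(I)$, where $I$ is a Horn triple of $k$-subsets. Write $X=X_r$.

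\subsection{The Schubert problem}
Let
\[\overline Y=\{(x,U)\in X\times{\rm Gr}(k,r):U\in\Omega_{I_h}(F^h_\bullet)\text{ for }h=1,2,3\}.\]
This variety is irreducible. Since $I$ is a Horn triple, the projection $\pi:\overline Y\to X$ is birational. Let $Y\subseteq\overline Y$ be the smooth open subset where $U$ has position exactly $I$, and let $Y^\circ\subseteq Y$ be the locus where $\pi$ is \'etale. By Zariski's main theorem, $\pi$ maps $Y^\circ$ isomorphically onto an open set $X^\circ$. Let $D_1,\ldots,D_q$ be the prime divisors of $X$ contained in $X\setminus X^\circ$. They are $G$-invariant.

Fix $V=U_0\oplus Q_0$ with $\dim U_0=k$. Let $P$ be the stabilizer of $U_0$, and let $L=GL(U_0)\times GL(Q_0)$. Let $B\subseteq X$ be the set of triples relative to which $U_0$ has position $I$, so that $Y=G\times_PB$. Taking the induced flags on $U_0$ and on $V/U_0\cong Q_0$ gives a map
\[p:B\to Z:=X_k\times X_{r-k}.\]
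It is a bundle of affine spaces. It is $P$-equivariant, where $P$ acts on $Z$ through $L$. Forming direct sums of flags, shuffled according to $I$, gives an $L$-equivariant section $\iota$ of $p$. Let $\tau(t)\in L$ act by $t$ on $U_0$ and by $1$ on $Q_0$. Then $\tau$ fixes $\iota(Z)$ pointwise, and $\lim_{t\to 0}\tau(t)x=\iota(p(x))$ for $x\in B$.

For $\theta\in\Lambda_r$, put $\theta'=(\theta^h_i)_{i\in I_h}$ and $\theta''=(\theta^h_i)_{i\notin I_h}$. Each line $F^h_i/F^h_{i-1}$ is canonically a graded piece of one of the two induced flags. Hence, $P$-equivariantly,
\begin{equation}
\label{eqn:pullback}
\LL_\theta|_B\cong p^*(\LL_{\theta'}\boxtimes\LL_{\theta''}).
\end{equation}
The element $\tau(t)$ acts on the fibers of $\LL_{\theta'}\boxtimes\LL_{\theta''}$ by $t^{-\theta(I)}$. If $\theta(I)=0$, then $\theta'\in\Lambda_k$ and $\theta''\in\Lambda_{r-k}$.

\begin{lemma}
\label{lemma:restrict}
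Let $s$ be a nonzero invariant section of $\LL_\theta$. Then $\theta\in F$ if and only if $s$ is not identically zero on $\iota(Z)$. In that case $s|_B=p^*s_0$ for a nonzero $L$-invariant section $s_0$ on $Z$, and $(\theta',\theta'')\in\Horn_k^\Z\times\Horn_{r-k}^\Z$.
\end{lemma}
\begin{proof}
If $s$ is nonzero at a fixed point of $\tau$, then $\tau$ acts trivially on that fiber, so $\theta(I)=0$. Conversely, suppose $\theta(I)=0$. In terms of (\ref{eqn:pullback}), $s$ is constant along the orbits of $\tau$ in $B$. Letting $t\to 0$ shows that $s|_B=p^*s_0$ with $s_0=\iota^*s$. Since $G\cdot B$ is dense in $X$, we have $s_0\neq 0$. The last claim is (H2).
\end{proof}

\begin{lemma}
\label{lemma:ramification}
There are invariant effective divisors $\Delta_1$ on $X_k$ and $\Delta_2$ on $X_{r-k}$ such that $B\setminus Y^\circ=p^{-1}(\Delta)$, where $\Delta=(\Delta_1\times X_{r-k})\cup(X_k\times\Delta_2)$.
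\end{lemma}
\begin{proof}
The tangent space to ${\rm Gr}(k,r)$ at $U_0$ is $T=\Hom_\C(U_0,V/U_0)$. The tangent space to the $h$-th Schubert cell is
\[T_h=\{\phi\in T:\phi(U_0\cap F^h_i)\subseteq(F^h_i+U_0)/U_0\text{ for all $i$}\},\]
which depends only on the induced flags. The map $\pi$ is \'etale at $(x,U_0)$ if and only if $T\to\bigoplus_hT/T_h$ is an isomorphism. So $B\setminus Y^\circ$ is the preimage of the zero locus of the determinant of this map. That determinant is a nonzero $SL_k\times SL_{r-k}$-invariant section of a line bundle $\LL_1\boxtimes\LL_2$ on $Z$.

Write $I_h=\{i_1<\cdots<i_k\}$. The bundle $T/T_h$ is filtered by line bundles, and exactly $r-k+a-i_a$ of them involve the dual of the $a$-th graded piece of $U_0$. Hence $\LL_1$ is the Borel-Weil bundle of the three partitions $(r-k+a-i_a)_{1\leq a\leq k}$ that index the three Schubert classes. Therefore $\dim H^0(X_k,\LL_1)^{SL_k}$ is the intersection number of those classes, which is $1$. So the determinant is a product of a section on $X_k$ and a section on $X_{r-k}$.
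\end{proof}

\subsection{The free factor}

\begin{proposition}
\label{prop:free}
There are linear functionals $\ell_1,\ldots,\ell_q$, nonnegative on $\Horn_r$, such that:
\begin{enumerate}
\item if $\theta\in F^\Z$ and $\ell_j(\theta)>0$, then every invariant section of $\LL_\theta$ vanishes on $D_j$;
\item $[D_j]\in F$, and $\ell_i([D_j])\neq 0$ if and only if $i=j$.
\end{enumerate}
Consequently $F^\Z=\N[D_1]\oplus\cdots\oplus\N[D_q]\oplus F_0^\Z$, where $F_0$ is the face of $F$ on which all $\ell_j$ vanish.
\end{proposition}
\begin{proof}
The map $\pi$ is proper and birational, and $X$ is smooth. So $\pi$ is an isomorphism over the complement of a closed set of codimension at least two. In particular, a general $x\in D_j$ has a unique preimage $(x,U)$, and $\pi$ is a local isomorphism there. As $x\notin X^\circ$, we have $(x,U)\notin Y$. So the position $J$ of $U$ is entrywise at most $I$, and $J\neq I$. Define $\ell_j(\theta)=\theta(J)-\theta(I)$. This is a nonempty sum of gaps.

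If $\theta\in F^\Z$ and $\ell_j(\theta)>0$, then $\theta(J)>0$, so a general point of $D_j$ is not $\theta$-semistable. Now (1) follows from (H3).

By (1), if $E$ is an invariant prime divisor with $[E]\in F$ and $\ell_j([E])>0$, then $E=D_j$. The classes of invariant prime divisors that lie in $F$ generate $F$. No gap vanishes identically on $F$, so neither does $\ell_j$. Hence such an $E$ exists, and (2) follows. It also follows that each of these classes is some $[D_j]$ or lies in $F_0$. This gives the decomposition, and applying the $\ell_j$ shows that the sum is direct.
\end{proof}

\subsection{The two quotients}
Let $\Xi_1\subseteq\Lambda_k$ and $\Xi_2\subseteq\Lambda_{r-k}$ be the subgroups generated by the classes of the components of $\Delta_1$ and $\Delta_2$. Let $S_1\subseteq\Lambda_k/\Xi_1$ and $S_2\subseteq\Lambda_{r-k}/\Xi_2$ be the images of $\Horn_k^\Z$ and $\Horn_{r-k}^\Z$. By Lemma~\ref{lemma:restrict}, $\theta\mapsto(\theta',\theta'')$ induces a homomorphism
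\[\Phi:F_0^\Z\to S_1\times S_2.\]

\begin{proposition}
\label{prop:iso}
$\Phi$ is an isomorphism.
\end{proposition}
\begin{proof}
\emph{Injectivity.} Suppose two elements of $F_0^\Z$ have the same image, and let $\theta$ be their difference. Then $\theta'\in\Xi_1$ and $\theta''\in\Xi_2$. So $\LL_{\theta'}\boxtimes\LL_{\theta''}$ has an $L$-invariant rational section with no zeros or poles outside $\Delta$. By (\ref{eqn:pullback}) and Lemma~\ref{lemma:ramification}, its pullback is a $P$-invariant nowhere vanishing section of $\LL_\theta$ on $B\cap Y^\circ$. This extends to a nowhere vanishing section on $G\times_P(B\cap Y^\circ)=Y^\circ\cong X^\circ$. Hence $\theta$ is an integer combination of the $[D_j]$. Since $\ell_j(\theta)=0$ for all $j$, Proposition~\ref{prop:free}(2) gives $\theta=0$.

\emph{Surjectivity.} Let $E_1$ and $E_2$ be invariant effective divisors on $X_k$ and $X_{r-k}$, and let $E_0$ be the sum of their pullbacks to $Z$. The restriction of $p^*E_0$ to $B\cap Y^\circ$ is $P$-invariant. It therefore extends to a $G$-invariant divisor on $Y^\circ\cong X^\circ$. Let $E$ be the closure of this divisor in $X$. Put $\theta=[E]$, and let $s$ be an invariant section with divisor $E$.

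The divisor of $s|_B$ agrees with $p^*E_0$ outside $p^{-1}(\Delta)$. The components of $p^{-1}(\Delta)$ are the preimages of the components of $\Delta$. Hence
\[\dv(s|_B)=p^*(E_0+N)\]
for some divisor $N$ supported on $\Delta$. In particular, $s$ is not identically zero on $\iota(Z)$. By Lemma~\ref{lemma:restrict}, $\theta\in F$ and $s|_B=p^*s_0$, where $\dv(s_0)=E_0+N$. Since $E$ contains no $D_j$, Proposition~\ref{prop:free}(1) shows that $\theta\in F_0$. Thus $\Phi(\theta)$ is the image of $([E_1],[E_2])$.
\end{proof}

\noindent\emph{Conclusion of the proof of Theorem~\ref{thm:factor}:}
It remains to identify $S_1$ and $S_2$. By Proposition~\ref{prop:iso}, $S_1$ has no nonzero invertible elements. So if a sum of two elements of $\Horn_k^\Z$ lies in $\Xi_1$, then both do. This means that $\Horn_k^\Z\cap\Xi_1=K_1^\Z$ for a face $K_1$. This set contains the generators of $\Xi_1$, so it generates $\Xi_1$. Hence $\Xi_1=\Lambda_k\cap\spn K_1$ and $S_1=(\Horn_k/K_1)^\Z$. The same argument applies to $S_2$. Now combine Propositions~\ref{prop:free} and~\ref{prop:iso}.\qed

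\begin{definition}
A \emph{subquotient of rank $r$} is a lattice cone $F/K$, where $K\subseteq F$ are faces of $\Horn_r$. Following \cite{Belkale19}, a face is \emph{cuspidal} if it lies on no Horn facet.
\end{definition}

\begin{corollary}
\label{cor:split}
Let $K\subseteq F$ be faces of $\Horn_r$, with $F$ contained in a Horn facet indexed by $k$-subsets. Then $F/K$ is isomorphic to the product of an orthant and two subquotients, of ranks $k$ and $r-k$. Consequently, every face of $\LR_r^\Z$ is a product of copies of $\N$ and of quotients of cuspidal faces.
\end{corollary}
\begin{proof}
A face of a product is a product of faces. If $K_1\subseteq K'\subseteq F'$ are faces of $\Horn_k$, then $(F'/K_1)/(K'/K_1)=F'/K'$. So the first claim follows from Theorem~\ref{thm:factor}. The second follows by induction on $r$.
\end{proof}

\section{Proof of the Width Bound (Theorem~\ref{thm:width})}\label{sec:width}

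\subsection{The upper bounds}
The two generators of $\LR_r^\Z$ outside $\Horn_r$ have $\nu_1=1$. So let $\theta$ be the first lattice point on an extremal ray of $\Horn_r$, and use the notation of Section~\ref{sec:stable}. Let $\gamma_1,\ldots,\gamma_n$ be the types of the Jordan-H\"older factors of a general point of $X_m$. They sum to $m$.

Represent each $\eta\in M$ by the array with $\eta^1_r=\eta^2_r=0$. This leaves $e=n_1+n_2+n_3-2$ unknowns $\eta^h_{(a)}$. By Lemma~\ref{lemma:span}, the solutions in $\R^e$ of the equations $\eta(\gamma_i)=0$ are the multiples of $\theta$. Choose $e-1$ independent equations among these. Their signed maximal minors form a nonzero integer solution, which is an integer multiple of $\theta$. By Hadamard's inequality and Lemma~\ref{lemma:euler}(3), each minor has absolute value at most
\[\prod_{i=1}^n3^{(\rk\gamma_i)/2}=3^{r/2}.\]
By (\ref{eqn:nu1}), $\nu_1=-\theta^3_r\leq 3^{r/2}$.

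By Carath\'eodory's theorem, any Hilbert basis element of $\Horn_r$ is a nonnegative real combination of at most $3r-3$ such first lattice points. Each coefficient is at most $1$, by irreducibility. Hence $\nu_1\leq 3r\cdot 3^{r/2}$.

\subsection{The lower bound}\label{sec:spiral}
Let $\{h,i,j\}=\{1,2,3\}$. Every $\theta\in\Horn_r$ satisfies Weyl's inequalities
\begin{equation}
\label{eqn:weyl}
\theta^i_1+\theta^j_1+\theta^h_r\geq 0\geq\theta^i_r+\theta^j_r+\theta^h_1.
\end{equation}
Define $E_h^-(\theta)$ by repeating the first entries of $\theta^i$ and $\theta^j$, and inserting $-\theta^i_1-\theta^j_1$ into $\theta^h$. By (\ref{eqn:weyl}), the new entry can be placed last. Similarly, define $E_h^+(\theta)$ by repeating the last entries of $\theta^i$ and $\theta^j$, and inserting $-\theta^i_r-\theta^j_r$ as the first entry of $\theta^h$.

\begin{lemma}
\label{lemma:step}
Each $E_h^\pm$ is an isomorphism of lattice cones from $\Horn_r$ onto a face of $\Horn_{r+1}$.
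\end{lemma}
\begin{proof}
Negating the matrices exchanges the two signs, so consider $E_h^-$. It is linear and injective, and $E_h^-(\theta)$ is integral if and only if $\theta$ is. Taking a direct sum with $1\times 1$ matrices shows that its image lies in the face
\[\{\eta\in\Horn_{r+1}:\eta^i_1=\eta^i_2,\ \ \eta^j_1=\eta^j_2,\ \ \eta^i_1+\eta^j_1+\eta^h_{r+1}=0\}.\]
Conversely, suppose $\eta$ is on this face and is realized by $A_1+A_2+A_3=0$. Let $v$ be a unit eigenvector of $A_h$ with eigenvalue $\eta^h_{r+1}$. Then $\langle A_iv,v\rangle+\langle A_jv,v\rangle=\eta^i_1+\eta^j_1$. So $v$ is an eigenvector of both $A_i$ and $A_j$, for their largest eigenvalues. The restrictions of the matrices to $v^\perp$ have spectra $\theta\in\Horn_r$ with $E_h^-(\theta)=\eta$.
\end{proof}

Start with
\[\theta_{[2]}=((1,0),(0,-1),(0,0))\in\Horn_2.\]
It is the first lattice point of the one-dimensional face on which $A_3$ is scalar. Define $\theta_{[3]},\theta_{[4]},\ldots$ by applying
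\[E_3^-,\ E_1^+,\ E_2^-,\ E_3^+,\ E_1^-,\ E_2^+\]
in this order, repeatedly. By Lemma~\ref{lemma:step}, $\theta_{[r]}$ is the first lattice point on an extremal ray of $\Horn_r$. Example~\ref{exa:eleven} is $\theta_{[11]}$.

Let $u_h$ be the first entry of the $h$-th sequence, and let $v_h$ be the negative of its last entry. The map $E_h^-$ replaces $v_h$ by $u_i+u_j$, and $E_h^+$ replaces $u_h$ by $v_i+v_j$. In each case the other five numbers do not change. Arrange the six numbers in a circle, in the order
\[v_3,\ u_1,\ v_2,\ u_3,\ v_1,\ u_2.\]
Our construction goes around the circle, replacing each number by the sum of its two neighbors. This is the rule of the classical Padovan spiral of equilateral triangles. If $w_r$ is the number created in $\theta_{[r]}$, then
\[w_r=w_{r-1}+w_{r-5},\qquad(w_{-3},\ldots,w_2)=(0,1,1,0,0,0).\]
So $(w_3,\ldots,w_7)=(1,2,2,2,2)$. Since $x^5-x^4-1=(x^2-x+1)(x^3-x-1)$, induction gives
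\[w_r\geq\rho^{\,r-7}\text{\ \ for $r\geq 3$.}\]
All six numbers are nonnegative, and $\nu_1=v_1+v_2+v_3$ by (\ref{eqn:nu1}). One of $w_r$, $w_{r-1}$ is a term of this sum. Hence $\nu_1\geq\rho^{\,r-8}$ for $r\geq 4$. For smaller $r$, take $(1^r,\emptyset,1^r)$. This completes the proof of Theorem~\ref{thm:width}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:CB}]
We use two properties recalled in \cite[Appendix~B]{GKOY}. Forgetting $\ell$ maps the pointed rational polyhedral cone ${\sf CB}_r$ onto $\LR_r$. Also, $\ell\geq\max(\lambda_1-\lambda_r,\mu_1-\mu_r,\nu_1-\nu_r)$ on ${\sf CB}_r$. The preimage of the ray through $\theta_{[r]}$ is a face, so some extremal ray of ${\sf CB}_r$ maps onto it. The first lattice point of that ray maps to a positive integer multiple of $\theta_{[r]}$. Its level is therefore at least $\max_h(u_h+v_h)\geq w_r$.
\end{proof}

\section{Counting the Hilbert basis}\label{sec:hilb}

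We cover $\Horn_r$ by simplicial cones of small index. Their generators are usually not on extremal rays, and they may be exponentially large. What matters is that each generator is close to the facets of the subquotient in which it is chosen.

\subsection{Cuspidal faces}
The point $f$ below is the anticanonical class of $X_m$. The argument follows Schofield's proof that the canonical weight of a Schur root is stable \cite[Theorem~6.1]{Schofield}.

\begin{proposition}
\label{prop:small}
The relative interior of a cuspidal face $F$ of $\Horn_r$ contains a lattice point $f$ whose gaps are at most $r$, and such that $|f(I)|\leq 3r^2$ for all Horn triples $I$.
\end{proposition}
\begin{proof}
Choose a lattice point $\theta$ in the relative interior of $F$, and use the notation of Section~\ref{sec:stable}. Every facet containing $F$ is cut out by a gap, so $\spn F=M$ and $F=\Horn_r\cap M$. Let $\gamma_1,\ldots,\gamma_n$ be the types of the Jordan-H\"older factors of a general point of $X_m$. By Lemma~\ref{lemma:span}, each $\gamma_i$ vanishes on $M$. The only linear condition on the block values of a point of $M$ is $\eta(m)=0$. Hence $\gamma_i=c_im$ for some $c_i>0$.

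Define $f$ by
\[f^h_{(a)}=\sum_{b>a}m^h_b-\sum_{b<a}m^h_b.\]
Then $f(m)=0$, so $f\in M$. The gaps between consecutive blocks are $m^h_a+m^h_{a+1}$, which lie between $1$ and $r$. The entries of $f$ have absolute value less than $r$, so $|f(I)|\leq 3r^2$.

Let $y_i$ be a general point of $X_{\gamma_i}$. It is $\theta$-stable by (S1). Suppose it has a proper nonzero subspace of type $\gamma$, and put $\delta=\gamma_i-\gamma$. Then
\[\chi(\gamma,\delta)-\chi(\delta,\gamma)=-\sum_{h,a}\gamma^h_a\left(\sum_{b>a}\delta^h_b-\sum_{b<a}\delta^h_b\right)=-c_if(\gamma),\]
because the terms quadratic in $\gamma$ cancel. The left side is positive by Lemma~\ref{lemma:euler}(1) and (2). So each $y_i$ is $f$-stable.

Therefore $y_1\oplus\cdots\oplus y_n\in X_m$ is $f$-semistable, with Jordan-H\"older factors $y_i$. Hence $f\in F$. By the first part of Lemma~\ref{lemma:span}, applied to $f$, the smallest face containing $f$ spans $M$. So $f$ is in the relative interior of $F$.
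\end{proof}

\subsection{Covers by simplicial cones}
Let $C\subseteq\Lambda\otimes\R$ be a lattice cone of dimension $d$. A \emph{simplex} of $C$ is a set of $d$ linearly independent elements of $C^\Z$. Its \emph{index} is the index in $\Lambda\cap\spn C$ of the subgroup it generates. Let $\cov(C)$ be the least possible sum of the indices of a family of simplices whose cones cover $C$. Thus $\cov(\{0\})=\cov(\R_{\geq 0})=1$.

If $C'$ is a facet of $C$, let ${\sf ht}_{C'}$ be the primitive functional on $\Lambda\cap\spn C$ that vanishes on $C'$ and is nonnegative on $C$.

\begin{lemma}
\label{lemma:cov}
\
\begin{enumerate}
\item The Hilbert basis of $C$ has at most $d\cdot\cov(C)$ elements.
\item $\cov(C_1\times C_2)\leq\cov(C_1)\cov(C_2)$.
\item If $0\neq f\in C^\Z$, then $\cov(C)\leq\sum_{C'}{\sf ht}_{C'}(f)\cov(C')$, summed over the facets of $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
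(1) An irreducible element in the cone of a simplex is either one of the $d$ generators or a nonzero lattice point of their half-open parallelepiped. The number of lattice points of that parallelepiped is the index.

(2) Take products of simplicial cones.

(3) Given $\theta\in C$, let $t$ be maximal with $\theta-tf\in C$. Then $\theta-tf$ lies on a facet $C'$ that does not contain $f$. So we obtain a cover of $C$ by adjoining $f$ to the simplices in covers of these facets. Adjoining $f$ multiplies the index by ${\sf ht}_{C'}(f)$.
\end{proof}

\begin{proposition}
\label{prop:cov}
If $C=F/K$ is a subquotient of rank $r$ and dimension $d$, then
\[\cov(C)\leq(r!)^3(12r^3)^d.\]
\end{proposition}
\begin{proof}
We induct on $r$, and for fixed $r$ on $d$. The case $d=0$ is trivial, and it includes the case $r=1$. Assume $d>0$.

{\sf Case 1:} ($F$ lies on a Horn facet indexed by $k$-subsets) By Corollary~\ref{cor:split}, Lemma~\ref{lemma:cov}(2) and induction on $r$, we have the stronger bound
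\begin{equation}
\label{eqn:gain}
\cov(C)\leq\binom rk^{-3}(r!)^3(12r^3)^d.
\end{equation}

{\sf Case 2:} ($F$ is cuspidal) Let $f$ be as in Proposition~\ref{prop:small}. Since $K\neq F$, the image of $f$ in $C$ is nonzero. Each facet of $C$ has the form $C'=F'/K$, where $F'$ is the intersection of $F$ with a facet of $\Horn_r$ that contains $K$ but not $F$. That facet is cut out by a gap or by a functional $-\theta(I)$. This functional is integer valued, so it descends to a positive integer multiple of ${\sf ht}_{C'}$. Hence
\[{\sf ht}_{C'}(f)\leq 3r^2.\]

Put $b=(r!)^3(12r^3)^{d-1}$. At most $3(r-1)$ facets $C'$ come from gaps. Each has $\cov(C')\leq b$, by induction on $d$. For each $0<k<r$, at most $\binom rk^3$ facets come from Horn triples of $k$-subsets. By (\ref{eqn:gain}), the sum of $\cov(C')$ over these is at most $b$. So Lemma~\ref{lemma:cov}(3) gives
\[\cov(C)\leq 3r^2\cdot 4(r-1)\cdot b\leq(r!)^3(12r^3)^d.\qedhere\]
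\end{proof}

Applying Lemma~\ref{lemma:cov}(1) to $\Horn_r$, we obtain
\[H(r)\leq 2+3r\,(r!)^3(12r^3)^{3r-3}\leq(2r)^{12r}.\]
Since $H(r)\geq R(r)$, the lower bound on $H(r)$ follows from Proposition~\ref{prop:manyrays} below.

\section{Counting the extremal rays}\label{sec:rays}

\begin{proposition}
\label{prop:manyrays}
$R(r)\geq 2^r-1$.
\end{proposition}
\begin{proof}
Let $\epsilon\in\{0,1\}^r$ have $k>0$ ones. Impose the following equations on $\LR_r$:
\begin{itemize}
\item $\lambda_r=0$, $\mu_1=\mu_k$, and $\mu_{k+1}=0$ if $k<r$;
\item $\nu_i=\lambda_i+\epsilon_i\mu_1$ for all $i$;
\item for $i<r$, $\lambda_i=\lambda_{i+1}$ if $\epsilon_i\geq\epsilon_{i+1}$, and $\nu_i=\nu_{i+1}$ otherwise.
\end{itemize}
Since $\lambda_i\leq\nu_i\leq\lambda_i+\mu_1$ on $\LR_r$, each is the equality case of a valid inequality. So they define a face. On it, $\lambda_i-\lambda_{i+1}=\mu_1\max(0,\epsilon_{i+1}-\epsilon_i)$, and hence all coordinates are determined by $\mu_1$. For $\mu_1=1$ the equations give partitions such that $\mu=1^k$ and $\nu/\lambda$ is a vertical strip of size $k$. Pieri's rule gives $c_{\lambda,\mu}^\nu=1$. So the face is a ray, and it determines $\epsilon$.
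\end{proof}

For the upper bound, we show that a ray is determined by $O(r)$ bits. Let $\theta$ be the first lattice point on an extremal ray of $\Horn_r$. By extremality:
\begin{itemize}
\item[($*$)] If $s$ is a nonzero invariant section of $\LL_{n\theta}$ with $n\geq 1$, then the class of each component of $\dv(s)$ is a positive multiple of $\theta$.
\end{itemize}
So it is enough to specify one such component. Call the ray \emph{rigid} if $\MM_\theta$ is a point. The rigid case is close to Belkale's description of rigid rays by intersection loci \cite{Belkale19,Belkale22}.

\begin{proposition}
\label{prop:rigid}
$\Horn_r$ has at most $8^r$ rigid extremal rays.
\end{proposition}
\begin{proof}
Let $s$ be a nonzero invariant section of $\LL_\theta$, and let $D$ be a component of $\dv(s)$. By rigidity, every invariant section of $\LL_{n\theta}$ is a scalar multiple of $s^n$. By (H3), no point of $D$ is $\theta$-semistable.

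For a triple $J$ of subsets of $\{1,\ldots,r\}$ of equal size, let $Z_J\subseteq X_r$ be the locus where the three varieties $\Omega_{J_h}(F^h_\bullet)$ have a common point. It is closed and irreducible, being the image of an irreducible projective incidence variety. The points that are not $\theta$-semistable form the union of the $Z_J$ with $\theta(J)>0$, and this union is not all of $X_r$. Hence $D=Z_J$ for some $J$. By ($*$), $J$ determines the ray.
\end{proof}

\begin{proposition}
\label{prop:nonrigid}
$\Horn_r$ has at most $6^{3r}/8$ extremal rays that are not rigid.
\end{proposition}
\begin{proof}
Use the notation of Section~\ref{sec:stable}. Choose $\gamma_1,\ldots,\gamma_n$ that occur, in this order, as the types of the Jordan-H\"older factors for a dense set of points of $X_m$.

For any sequence of types with sum $m$, consider the pairs consisting of a point of $X_m$ and a chain of subspaces whose successive quotients have those types. These pairs form an irreducible variety. Indeed, it is a homogeneous bundle over a partial flag variety, and its fiber is a product of three orbits of a parabolic subgroup. Taking direct sums shows that the successive quotients can be arbitrary points of their types.

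\begin{claim}
\label{claim:moduli}
Some $X_{\gamma_i}$ has a nonconstant invariant rational function.
\end{claim}
\noindent\emph{Proof of Claim~\ref{claim:moduli}:}
Otherwise each $X_{\gamma_i}$ has a dense orbit, by Rosenlicht's theorem. That orbit is stable, by (S1). The variety of chains with quotients of types $\gamma_1,\ldots,\gamma_n$ dominates $X_m$, and for a general chain every quotient lies in the dense orbit. So all general points of $X_m$ have the same Jordan-H\"older factors. By (S2), $\MM_\theta$ is a point, a contradiction.\qed

\smallskip
Fix such an $i$. Put $\alpha=\gamma_1+\cdots+\gamma_{i-1}$ and $\gamma=\gamma_i$. We will show that $(m,\alpha,\gamma)$ determines the ray.

Let $Y$ be the variety of triples $(x,U_1,U_2)$, where $x\in X_m$ and $U_1\subseteq U_2$ have types $\alpha$ and $\alpha+\gamma$. It is irreducible and dominates $X_m$. Choose a nonconstant invariant rational function $g$ on $X_\gamma$, depending only on $\gamma$. Then
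\[\psi(x,U_1,U_2)=g(U_2/U_1)\]
is a nonconstant rational function on $Y$.

At a general point of $Y$, the triple $x$ is $\theta$-semistable and $U_2/U_1$ is $\theta$-stable. Since $\theta(\alpha)=\theta(\gamma)=0$, the triple $U_2/U_1$ is a Jordan-H\"older factor of $x$. By (S2), on a dense open subset of $Y$ the function $\psi$ takes finitely many values on each fiber of the map to $\MM_\theta$. Hence $\psi$ is algebraic over the subfield
\[\C(\MM_\theta)\subseteq\C(X_m)\subseteq\C(Y).\]
Its monic minimal polynomial over $\C(X_m)$ has a nonconstant coefficient, since $\psi$ is nonconstant. Let $\varphi$ be the first such coefficient. This function depends only on $(m,\alpha,\gamma)$.

The conjugates of $\psi$ are algebraic over $\C(\MM_\theta)$, so $\varphi$ is too. Clearing denominators gives a relation
\[s_e\varphi^e+\cdots+s_1\varphi+s_0=0,\qquad s_e\neq 0,\]
where the $s_j$ are invariant sections of a single $\LL_{N\theta}$ with $N\geq 1$. The nonconstant function $\varphi$ has a pole along some prime divisor $D$ of $X_r$. The relation forces $s_e$ to vanish on $D$. By ($*$), the ray is spanned by $[D]$. So it is determined by $(m,\alpha,\gamma)$.

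For each $h$, there are $2^{r-1}$ choices of the composition $m^h$. Given $m^h$, the pair $(\alpha^h,\gamma^h)$ can be recorded by a word of length $r$ in three letters. So there are at most $(2^{r-1}3^r)^3$ possibilities.
\end{proof}

\noindent\emph{Conclusion of the proof of Theorem~\ref{thm:count}:}
Propositions~\ref{prop:rigid} and~\ref{prop:nonrigid} give $R(r)\leq 2+8^r+6^{3r}/8\leq 6^{3r}$. The remaining bounds are Proposition~\ref{prop:manyrays} and the result of Section~\ref{sec:hilb}.\qed

\section{Open problems}\label{sec:open}

Theorem~\ref{thm:count} places $\log H(r)$ between constant multiples of $r$ and $r\log r$.

\begin{question}
Is $H(r)=2^{O(r)}$?
\end{question}

Our proof loses a factor $r^{O(r)}$ in two places: in the number of simplices, and in their indices.

Let $W(r)$ be the largest value of $\nu_1$ on the Hilbert basis. By Theorem~\ref{thm:width}, the limit points of $W(r)^{1/r}$ lie between $\rho$ and $\sqrt 3$.

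\begin{question}
Does $W(r)^{1/r}$ converge to $\rho$?
\end{question}

The rays of Section~\ref{sec:spiral} are realized by diagonal matrices. Faces of this kind are studied by R.~Dewji, I.~Dimitrov, A.~McCabe, M.~Roth, D.~Wehlau and J.~Wilson \cite{Dewji}. We do not know whether larger blocks give faster growth.

\appendix

\section{${\sf NP}$-completeness of {\tt LRHilbert}}\label{sec:NP}

Positivity of $c_{\lambda,\mu}^\nu$ can be decided in polynomial time when the rows are given in binary \cite{KT,DM,BI}. Conjugating all three partitions does not change the coefficient, so the same holds for columns. A decomposition is therefore a certificate, and ${\tt LRHilbert}\in{\sf NP}$ in each encoding. It remains to give a reduction in which $r$ and $\nu_1$ are polynomially bounded.

Call a tuple of partitions $(A^1,\ldots,A^s;B)$ \emph{feasible} if $s_B$ occurs in $s_{A^1}\cdots s_{A^s}$. A \emph{splitting} distributes the parts of each of these partitions between two tuples, so that both are feasible and neither is empty.

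\begin{lemma}
\label{lemma:encode}
Suppose the parts of $A^1,\ldots,A^s$ are at most $h$, and those of $B$ are at most $r=s(h+1)$. There is an explicit triple $(\lambda,\mu,\nu)$, with $\nu_1$ equal to the total number of parts of the $A^p$, which lies in $\LR_r^\Z$ if and only if the tuple is feasible. It is a reducible element of $\LR_r^\Z$ if and only if the tuple has a splitting.
\end{lemma}
\begin{proof}
Let $\xi^p$ and $\mu$ be the conjugates of $A^p$ and $B$. Put $o_p=\sum_{q>p}\xi^q_1$. Divide the $r$ rows into $s$ consecutive blocks of size $h+1$. On block $p$, set
\[\lambda=(o_p,\ldots,o_p,o_p)\text{\ \ and \ \ }\nu=(o_p+\xi^p_1,\ldots,o_p+\xi^p_h,o_p).\]
The shape $\nu/\lambda$ consists of copies of the $\xi^p$ in disjoint rows and columns. So $c_{\lambda,\mu}^\nu$ is the coefficient of $s_\mu$ in $s_{\xi^1}\cdots s_{\xi^s}$. By conjugation, this proves the first claim.

The elements of $\LR_r^\Z$ of this form are exactly those satisfying the following equations: $\lambda$ is constant on each block, $\lambda_r=0$, and whenever $i$ is the last row of a block, $\nu_i=\lambda_i$ and (if $i<r$) $\nu_i=\nu_{i+1}$. These equations define a face, so any summand has the same form. The map $(\xi^1,\ldots,\xi^s,\mu)\mapsto(\lambda,\mu,\nu)$ is additive and injective. Adding two partitions is the same as taking the union of the parts of their conjugates. Hence decompositions correspond to splittings.
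\end{proof}

\begin{example}
The tuple $((2),(2),(2),(2);(5,3))$ is feasible. By parity it has no splitting, so it gives a Hilbert basis element of $\LR_{12}^\Z$. Twice this element is the sum of the elements given by
\[((2),(2),(2),\emptyset;(3,3))\text{\ \ and \ \ }((2),(2),(2),(2,2);(5,5)).\]
So it does not lie on an extremal ray. Compare \cite[Section~1]{Kiers}, where such elements are reported for the equivariant cone.
\end{example}

\begin{lemma}
\label{lemma:feasible}
Let $s\geq 2$. Let $A^1,\ldots,A^s$ and $\beta$ be partitions with at most $m+1$ parts. Put $\sigma=A^1+\cdots+A^s$ and $n_k=\sum_{i\leq k}(\sigma_i-\beta_i)$, and assume $n_{m+1}=0$.
\begin{enumerate}
\item If $(A^1,\ldots,A^s;\beta)$ is feasible, then $n_k\geq 0$ for all $k$.
\item If $0\leq n_k\leq A^p_k-A^p_{k+1}$ for all $p$ and all $k\leq m$, then it is feasible.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) says that $\sigma$ dominates every constituent of the product, which is standard.

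For (2), put $A=A^1$ and $A^+=A^2+\cdots+A^s$. Since $s_{A^+}$ occurs in $s_{A^2}\cdots s_{A^s}$, it suffices to show that $c_{A,A^+}^\beta>0$. We have $\beta_k-A_k=n_{k-1}+(A^+_k-n_k)$, where $n_0=0$. Fill row $k$ of $\beta/A$ with $n_{k-1}$ entries $k-1$, followed by $A^+_k-n_k$ entries $k$. The content is $A^+$. The entries $k-1$ in row $k$ lie below boxes of $A$, because $A_k+n_{k-1}\leq A_{k-1}$. So the filling is semistandard. It is ballot because row $k$ already has $A^+_k-n_k\geq A^+_{k+1}$ entries $k$.
\end{proof}

An instance of \emph{Vertex Cover} is a graph with vertices $1,\ldots,s$ and edges $e_1,\ldots,e_m$ ($m\geq 1$), together with an integer $1\leq t<s$. The question is whether some set $S$ of $t$ vertices meets every edge. This problem is {\sf NP}-complete \cite{Karp}. Given an instance, put
\[N=sm+1,\qquad Q=(m+1)N,\qquad D=10Q,\qquad h=(m+1)D.\]
For $1\leq p\leq s$ and $1\leq k\leq m$, define
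\[a^p_k=(m+1-k)D+1+Q\cdot|\{p\}\cap e_k|,\qquad A^p=(h,a^p_1,\ldots,a^p_m).\]

For a set $S$ of $t$ vertices, let $A^p(S)=(a^p_1,\ldots,a^p_m,0)$ if $p\in S$, and $A^p(S)=A^p$ otherwise. Consecutive entries of each $A^p(S)$ differ by at least $D-Q-1>8Q$. Let $\sigma(S)=\sum_pA^p(S)$. For $k\leq m$,
\[\sigma_1(S)+\cdots+\sigma_k(S)=b_k+Q\,|S\cap e_k|,\]
where
\[b_k=(s-t)h+\sum_{p=1}^s\sum_{i<k}a^p_i+t\big((m+1-k)D+1\big)\]
does not depend on $S$. The size $P_{m+1}:=|\sigma(S)|$ does not depend on $S$ either.

Set $P_0=0$. For $1\leq k\leq m$, let $P_k$ be the integer with $b_k<P_k\leq b_k+Q$ and $P_k\equiv kN\pmod Q$. Define $\beta_k=P_k-P_{k-1}$ for $1\leq k\leq m+1$. For $k\leq m$, the numbers
\[n_k(S)=\sum_{i\leq k}(\sigma_i(S)-\beta_i)=b_k+Q\,|S\cap e_k|-P_k\]
lie in $[-Q,2Q)$, and
\begin{equation}
\label{eqn:cover}
n_k(S)\geq 0\iff S\cap e_k\neq\emptyset.
\end{equation}
In particular $|\beta_k-\sigma_k(S)|<3Q$ for all $k\leq m+1$. Consecutive entries of $\sigma(S)$ differ by more than $8Q$. Also $\sigma_{m+1}(S)\geq D$ since $t<s$, and $\sigma_1(S)\leq sh-8Q$ since $t\geq 1$. Hence $\beta$ is a partition with $m+1$ positive parts, all at most $sh$. Let $B$ be obtained from $\beta$ by inserting one more part, equal to $th$.

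\begin{proposition}
\label{prop:reduction}
$(A^1,\ldots,A^s;B)$ has a splitting if and only if some set of $t$ vertices meets every edge.
\end{proposition}
\begin{proof}
($\Leftarrow$) Let $S$ be such a set. For the first tuple, take the part $h$ of $A^p$ for each $p\in S$, and the part $th$ of $B$. It is feasible by Pieri's rule. What remains is $(A^1(S),\ldots,A^s(S);\beta)$. By (\ref{eqn:cover}), $0\leq n_k(S)<2Q$ for all $k$. So this tuple is feasible by Lemma~\ref{lemma:feasible}(2).

($\Rightarrow$) Given a splitting, consider the tuple that does not receive the part $\beta_{m+1}$. Suppose it receives $j$ of the parts $a^p_k$ and $i$ of the parts $\beta_1,\ldots,\beta_m$. Modulo $Q$, we have $h\equiv 0$, $a^p_k\equiv 1$, and $\beta_k\equiv N$ for $k\leq m$. The two sides of a feasible tuple have the same size, so $j\equiv iN\pmod Q$. Since $0\leq j<N$ and $0\leq iN<Q$, we get $i=j=0$.

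This tuple is not empty. So it consists of the part $th$ of $B$ and the parts $h$ of the $A^p$ for $p$ in a set $S$ of size $t$. The other tuple is $(A^1(S),\ldots,A^s(S);\beta)$. By Lemma~\ref{lemma:feasible}(1) and (\ref{eqn:cover}), $S$ meets every edge.
\end{proof}

\noindent\emph{Conclusion of the proof of Theorem~\ref{thm:complexity}:}
Apply Lemma~\ref{lemma:encode} to $(A^1,\ldots,A^s;B)$. The resulting triple has $r=s(h+1)$ and $\nu_1=s(m+1)$, so it can be written in unary in polynomial time. By Proposition~\ref{prop:reduction}, it is a reducible element of $\LR_r^\Z$ if and only if the graph has a vertex cover of size $t$. Test in polynomial time whether it lies in $\LR_r^\Z$. If it does, output it. If it does not, output the irreducible triple $((1),\emptyset,(1))$. This reduces Vertex Cover to {\tt LRHilbert}.\qed

\end{document}
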